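\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bell}{\bm{\ell}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rwf}{\mathrm{RWF}}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\rk}{\mathrm{RK}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\ranking}{\textsc{Ranking}}
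\newcommand{\waterfill}{\textsc{water-filling}}

\title{Ranked Water-Filling is Universally Minimax Optimal\\ up to a Constant, and the Karp--Vazirani--Vazirani\\ Conjecture is False}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For online allocation of divisible resources, \waterfill{} is known to be minimax optimal in the majorization order. We extend this theorem to resources that come in indivisible units of size $\delta$, with randomized policies and an oblivious adversary. We show that \waterfill{} with random tie-breaking at each load level satisfies all the threshold inequalities that define majorization, in expectation and up to an additive $23\delta$. This holds for arbitrary polymatroid requests and any number of agents, and even against competitors that may divide the resources. The error is optimal up to the constant, and $\delta=0$ is the known theorem. Consequently, one policy has minimax $\alpha$-regret up to $O(\delta)$ for all separable concave Lipschitz objectives at once.

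We also show that, unlike in the divisible case, nested inputs are not the exact worst case. The minimum expected size of the \ranking{} matching, over $n\times n$ graphs with a perfect matching, is $(1-1/e)n+o(1)$. The complete upper-triangular graph gives $(1-1/e)n+1-2/e+o(1)$. This disproves the 1990 conjecture of Karp, Vazirani and Vazirani that this graph is the worst input for \ranking.
\end{abstract}

\section{Introduction}

Suppose that resources arrive over time, each with its own constraints on who may receive it, and must be assigned to agents at once and as equitably as possible. When the resources are divisible, \citet{bdk1} proved that the best worst-case policy does not depend on how equity is measured. It is \waterfill, which always serves the least loaded eligible agents, and its worst inputs are \emph{nested}: the set of eligible agents only shrinks.

Jobs, seats and advertising impressions, however, come in whole units, and this changes the problem. In online matching a deterministic policy can be held to half of the optimum, while the randomized \ranking{} policy of \citet{kvv} obtains a $1-1/e$ fraction. The existing universality theorems leave this regime open, because they assume either divisible resources or an adversary who sees the policy's choices. Is there still one policy that is optimal for all objectives? And are nested inputs still the worst, as Karp, Vazirani and Vazirani conjectured for matching? We answer the first question affirmatively for separable objectives, up to a constant number of units. For \ranking, we answer the second negatively.

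\subsection{Overview of Results and Techniques}

The \emph{excess} of a load vector $\bx$ over a threshold $\gamma$ is $T_\gamma(\bx)=\sum_i(\bx(i)-\gamma)^+$. Among vectors with the same total, $\bx$ is majorized by $\by$ exactly when it has no more excess at any threshold. We study \emph{ranked water-filling} ($\rwf$), which gives each unit to a least loaded eligible agent and breaks ties by an independent random order for each load level.

Our main result, Theorem~\ref{thm:main}, says that for every input $E$ and competing policy $\calA$ there is a nested input $E'$, no harder in hindsight, with
\[
\E\,T_\gamma(\rwf(E))\le T_\gamma(\E[\calA(E')])+23\delta
\]
for every multiple $\gamma$ of the unit size $\delta$. The error does not depend on the number of agents, the quantity of resources or the threshold. Every deterministic policy has error $\Omega(n\delta)$ with $n$ agents, and no policy has error below $0.05\delta$. The proof treats the load levels one at a time. At each level $\rwf$ behaves like \ranking, and we prove an exponential-moment inequality for its progress. A smoothed form of the worst-case excess of \waterfill{} then serves as a potential across levels.

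One would like an exact statement, namely that $\rwf$ does at least as well on every input as on some nested one. Its simplest case is the conjecture of \citet{kvv}. Theorem~\ref{thm:kvv} disproves this conjecture and determines the true worst case of \ranking{} up to $o(1)$. The surplus of \ranking{} over $(1-1/e)n$ comes from offline nodes whose presence causes their own partner to be matched. We construct graphs in which this almost never happens.

Our results have three limitations. The regret guarantee covers separable objectives, not all symmetric concave ones. The adversary chooses the number of requests, as in \citet{bdk2}, whereas \citet{bdk1} can also fix it. Finally, \citet{feige} states a weaker form of the matching conjecture: that \emph{some} policy guarantees the upper-triangular value on every graph. We show that \ranking{} is not such a policy, but we do not decide whether another one exists.

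\subsection{Related Work}

\noindent\textbf{Universal Minimax Optimality}
\citet{bdk1} proved the divisible theorem for restricted assignments, and \citet{bdk2} extended it to polymatroid requests. For indivisible resources, \citet{dcv} proved that \textsc{brick-laying}, the least-loaded rule with arbitrary tie-breaking, is exactly optimal against adaptive adversaries. That work notes that its result does not apply to randomized policies facing oblivious adversaries, which is the case we treat. Our policy is \textsc{brick-laying} with a particular tie-breaking rule. The harmonic benchmark and the nested adversary that we use are due to \citet{bdk1}.

\medskip\noindent\textbf{Online Matching}
\citet{kvv} introduced \ranking{} and the device of exchanging the roles of the online and offline sides. Our coupling in Section~\ref{sec:upper} adapts the argument of \citet{gm} and \citet{bm}, which moves one node within the random order. The bound $(1-1/e)n$ holds with no lower-order loss \citep{djk}, and Proposition~\ref{prop:identity} records the slack in that leave-one-out analysis. \citet{feige} computed the exact value of the upper-triangular graph and listed the conjecture as open. See \citet{mmmp} for a recent analysis of that graph.

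\medskip\noindent\textbf{Load Balancing and Concave Utilities}
For unit jobs, breaking ties by a random order at each level goes back to \citet{anr}, who studied the maximum load. \citet{dj} and \citet{hjpsz} obtained asymptotically optimal competitive ratios for concave utilities and for submodular constraints, and the latter paper includes a matroid version of \ranking. Those guarantees are multiplicative, while ours is additive and holds for each number of agents.

\section{Preliminaries}

We write $\bx(A)=\sum_{i\in A}\bx(i)$ and $|\bx|=\bx([n])$. The vectors $\bx^\uparrow$ and $\bx^\downarrow$ are the increasing and decreasing rearrangements of $\bx$.

\subsection{Setting and Problem Statement}

There are $n$ agents and a unit size $\delta\ge0$. Let $\Gamma=\delta\Z_{\ge0}$ if $\delta>0$, and $\Gamma=\R_{\ge0}$ if $\delta=0$. A \emph{request} is a monotone submodular function $r:2^{[n]}\to\Gamma$ with $r(\emptyset)=0$. A vector $\bx\in\Gamma^n$ is \emph{independent} for $r$ if $\bx(A)\le r(A)$ for all $A$. It is an \emph{allocation} if also $|\bx|=r([n])$. The basic example is the request $(N,q)$, a quantity $q$ to be shared among the agents in $N$, for which $r(A)=q\cdot\one\{A\cap N\ne\emptyset\}$. A sequence of such requests is \emph{nested} if $N_1\supseteq N_2\supseteq\cdots$.

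Let $\calE_{n,q}$ be the set of finite request sequences of total quantity $q$. A possibly randomized policy $\calA$ chooses an allocation for each request as it arrives, and $\calA(E)$ is the sum of these allocations. The adversary is oblivious: it knows the policy but not its random choices. The set of load vectors feasible in hindsight is $\Delta(E)$. For an objective $f$ and $\alpha\ge0$, the $\alpha$-regret is
\[
\reg_{\alpha,f}(\calA)=\sup_{E\in\calE_{n,q}}\Big(\alpha\max_{\bell\in\Delta(E)}f(\bell)-\E f(\calA(E))\Big).
\]

\subsection{Majorization}

For nonnegative vectors with equal totals, $\bx\preceq\by$ means that $T_\gamma(\bx)\le T_\gamma(\by)$ for all $\gamma\ge0$. The set $\Delta(E)$ contains a vector $\opt(E)$ that is majorized by all of its members (\citealp{tamir}; see also \citealp{dcv}).

Let $H(i,j)=\one\{i\ge j\}/(n-j+1)$ be the harmonic matrix. The $k$th largest entry of $H\bell^\uparrow$ is $\sum_{i\ge k}\bell^\downarrow(i)/i$. Summing the largest entries gives
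\begin{equation}\label{eq:H}
T_\gamma(H\bell^\uparrow)=\max_{0\le\kappa\le n}\Big(\sum_{i=1}^n\bell^\downarrow(i)\min(1,\kappa/i)-\kappa\gamma\Big).
\end{equation}
The expression is linear between consecutive integers, so $\kappa$ may range over either integers or reals.

\subsection{Ranked Water-Filling}

When $\delta=0$, the symbol $\rwf$ denotes \waterfill. When $\delta>0$ we rescale so that $\delta=1$.

\begin{definition}[Ranked Water-Filling]
Each agent has one \emph{slot} at each level $1,2,\dots$. Order all slots by level, and within each level by an independent uniformly random order of the agents. On request $t$, start from $\bx_t=0$. While $\bx_t+\mathbf e_i$ is independent for some $i$, choose among these agents the one whose lowest empty slot comes first, fill that slot, and add $\mathbf e_i$ to $\bx_t$.
\end{definition}

The same outcome is produced by the following \emph{scan}. Go through the slots in order, and give each slot to the earliest request that can take it while staying independent. If there is no such request, leave the slot empty. Indeed, in both descriptions request $t$ selects greedily, in slot order, from the slots that earlier requests did not take.

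An agent is \emph{blocked} if no request can take another of its slots. After part of a scan, the vectors $\bz$ for which $\bx_t+\bz$ is independent are the independent vectors of a \emph{residual} request (a contraction), and the rest of the scan is a scan of the residual sequence. The following standard properties are proved in Appendix~\ref{app}.

\begin{proposition}[Properties of the Scan]\label{prop:scan}
Consider a scan of a finite list of slots that fills $m$ of them.
\begin{enumerate}
\item[(a)] If one more slot is inserted anywhere in the list, then $m$ or $m+1$ slots are filled, and every agent that was blocked at the end is still blocked at the end.
\item[(b)] For each $\bs\in\Delta(E)$, the residual sequence has a feasible load vector $\bs'\le\bs$ with $|\bs'|=|\bs|-m$. This vector vanishes on blocked agents.
\end{enumerate}
\end{proposition}

\section{Main Results}

\subsection{Minimax Optimality of Ranked Water-Filling}

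\begin{theorem}[$\rwf$ is Majorization Minimal up to $O(\delta)$]\label{thm:main}
Fix $n$, $q$ and $\delta\ge0$. Let $\calA$ be any randomized policy, even one that may divide units. For every $E\in\calE_{n,q}$ there is a nested $E'\in\calE_{n,q}$ with $\opt(E')\preceq\opt(E)$ and
\[
\E\,T_\gamma(\rwf(E))\le T_\gamma(\E[\calA(E')])+23\delta\qquad\text{for all }\gamma\in\Gamma.
\]
\end{theorem}

At $\delta=0$ the inequalities say that $\rwf(E)\preceq\E[\calA(E')]$. This is the theorem of \citet{bdk1,bdk2}, and we do not reprove it. For $\delta>0$ we rescale to $\delta=1$ and combine two lemmas with $\bell=\opt(E)$. The first is the new ingredient.

\begin{lemma}[Harmonic Bound]\label{lem:upper}
Let $\delta=1$. For every sequence $E$, every $\bell\in\Delta(E)$ and every integer $c\ge0$, we have $\E\,T_c(\rwf(E))\le T_c(H\bell^\uparrow)+23$.
\end{lemma}

The second is the adversary argument of \citet{bdk1}.

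\begin{lemma}[Forcing the Harmonic Vector]\label{lem:lower}
For every policy $\calA$ and every $\bell\in\Gamma^n$ there is a nested sequence $E'$ such that a permutation of $\bell$ lies in $\Delta(E')$ and $H\bell^\uparrow\preceq\E[\calA(E')]$.
\end{lemma}

\begin{corollary}[Minimax Regret]\label{cor:regret}
Let $\delta>0$ and $f(\bx)=\sum_i\varphi(\bx(i))$, where $\varphi$ is concave and its slopes lie in an interval of length $\Lambda$. For all $n,q,\alpha$ and every randomized policy $\calA$ that allocates whole units,
\[
\reg_{\alpha,f}(\rwf)\le\reg_{\alpha,f}(\calA)+23\Lambda\delta.
\]
\end{corollary}

The same proof applies to minimizing a separable convex objective. The competitor may know $n,q,\alpha$ and $\varphi$, none of which $\rwf$ uses.

\subsection{Worst-Case Sequences for Ranking}

A bipartite graph with $n$ online and $n$ offline nodes is a sequence of unit requests $(N_t,1)$, with the offline nodes as agents. The first level of $\rwf$ is then \ranking, whose matching has size $n-T_1(\rwf(E))$. Write $\rk(G)$ for the expected size of this matching on a graph $G$. The complete upper-triangular graph has $N_t=\{t,\dots,n\}$.

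\begin{fact}[\citealp{feige}]\label{fact:feige}
On the complete upper-triangular graph, $\rk=(1-1/e)n+1-2/e+o(1)$. No integral policy does better in expectation when the offline nodes of this graph are randomly relabeled. Fractional \waterfill{} matches at least $(1-1/e)(n+\frac12)-o(1)$ on every $n\times n$ graph with a perfect matching.
\end{fact}

Taking $\calA$ to be fractional \waterfill{} shows that no integral policy can replace $\rwf$ in Theorem~\ref{thm:main} with a constant below $\frac12(1-\frac1e)-(1-\frac2e)>0.05$. The conjecture of \citet{kvv} asserts that the complete upper-triangular graph minimizes $\rk$ for every $n$. It fails for all large $n$.

\begin{theorem}[The Worst Case of \ranking]\label{thm:kvv}
As $G$ ranges over $n\times n$ bipartite graphs with a perfect matching,
\[
\min_G\rk(G)=\Big(1-\frac1e\Big)n+o(1).
\]
\end{theorem}

\begin{corollary}[Nested Sequences are Not the Worst]\label{cor:notnested}
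Let $\delta=1$. For all large $n$ there is $E\in\calE_{n,n}$ such that $\E\,T_1(\rwf(E))>\E\,T_1(\rwf(E'))+\frac14$ for every nested $E'\in\calE_{n,n}$ with $\opt(E')\preceq\opt(E)$.
\end{corollary}

We prove Lemma~\ref{lem:upper} in Section~\ref{sec:upper}, Lemma~\ref{lem:lower} in Section~\ref{sec:lower}, and Theorem~\ref{thm:kvv} in Section~\ref{sec:kvv}. The corollaries are proved in Appendix~\ref{app}.

\section{Ranked Water-Filling and the Harmonic Vector}\label{sec:upper}

\subsection{Proof Overview and Definitions}

The excess $T_c(\rwf(E))$ is the quantity still unallocated after $c$ levels of the scan. We track a feasible load vector $\bs$ of the residual sequence. For $\bs\ne0$ with support of size $p$, and for $0\le j\le|\bs|$, define
\[
\rho_j=\min\{|A|:\bs(A)\ge|\bs|-j\},\qquad \tau(m)=\sum_{j=1}^m\frac1{\rho_j}.
\]
Then $\rho_0=p$, consecutive values drop by $0$ or $1$, $\rho_{|\bs|}=0$ and $\tau(|\bs|)=\infty$. Each $i\in[p]$ occurs $\bs^\downarrow(i)$ times among $\rho_0,\dots,\rho_{|\bs|-1}$.

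By Proposition~\ref{prop:scan}(b), at least $\rho_j$ agents of the support are unblocked after $j$ slots are filled. So $\tau(m)$ approximates the height that \waterfill{} needs, in the worst case, to place $m$ units. We first show that one level of the scan advances $\tau$ by about $1$, with an error that can be charged to newly blocked agents. We then build a potential that absorbs these errors.

\subsection{Progress in One Level}

\begin{lemma}[One Level]\label{lem:level}
Let $0\ne\bs\in\Delta(E)$ have support $S$, with $|S|=p$. Scan one slot of each agent of $S$, in uniformly random order. Let $m$ be the number of slots filled and $d$ the number of agents of $S$ blocked at the end. Then
\[
\E\exp\big(1-\tau(m)-21d/p^2\big)\le1.
\]
\end{lemma}

\begin{proof}
An agent whose slot stays empty is blocked, so $\tau(m)\ge m/p\ge1-d/p$. This settles the case $p\le21$. Assume $p>21$.

Put $Q(j)=e^{-2\tau(j)}$ and $g_j=Q(j-1)-Q(j)$ for $1\le j\le|\bs|$. We need two estimates:
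\begin{equation}\label{eq:g}
\frac{\rho_j}{p}\,g_j\ge(e^{2/p}-1)Q(j),\qquad g_{j-1}-g_j\le\varepsilon:=\frac{4\sinh^2(1)}{p^2}\quad(j\ge2).
\end{equation}
The first is trivial if $\rho_j=0$. Otherwise $g_j=Q(j)(e^{2/\rho_j}-1)$, and $\rho(e^{2/\rho}-1)$ decreases in $\rho$. For the second, let $\rho=\rho_{j-1}\ge1$. Then $g_{j-1}=Q(j-1)(e^{2/\rho}-1)$ and $g_j\ge Q(j-1)(1-e^{-2/\rho})$, so
\[
g_{j-1}-g_j\le4Q(j-1)\sinh^2(1/\rho)\le4Q(j-1)\sinh^2(1)/\rho^2.
\]
Each of $\rho,\dots,p-1$ occurs among $\rho_1,\dots,\rho_{j-1}$. Hence $\tau(j-1)\ge\ln(p/\rho)$, that is, $Q(j-1)\le(\rho/p)^2$. This proves \eqref{eq:g}.

Let $m_k$ and $d_k$ be the counts after $k$ slots, and let $I_k$ indicate that the $k$th slot stays empty. The first slot is always filled, so $m_k\ge1$ for $k\ge1$, and
\[
Q(m_{k-1})-Q(m_k)=g_{m_k}(1-I_k).
\]
Take a uniform order $\sigma$ and an independent uniform agent $v\in S$. Let $\sigma'$ be $\sigma$ with $v$ moved to position $k$; it is also uniform. The first $k-1$ entries of $\sigma'$ are the first $k$ entries of $\sigma$ with one entry deleted. Suppose $I_k(\sigma')=1$. By Proposition~\ref{prop:scan}(a), $v$ is blocked after $k$ steps of $\sigma$, and $m_k(\sigma')=m_{k-1}(\sigma')$ equals $m_k(\sigma)$ or $m_k(\sigma)-1$. Averaging over $v$, and using $d_k\le p-\rho_{m_k}$ and $d_k\le d$, we get
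\[
\E[g_{m_k}I_k]\le\E\Big[(g_{m_k}+\varepsilon)\frac{d_k}{p}\Big]\le\E\Big[g_{m_k}\Big(1-\frac{\rho_{m_k}}p\Big)\Big]+\frac{\varepsilon\,\E d}{p}.
\]
With the first estimate in \eqref{eq:g}, this yields $e^{2/p}\,\E Q(m_k)\le\E Q(m_{k-1})+\varepsilon\,\E d/p$. Multiply by $e^{2(k-1)/p}$ and sum over $k\in[p]$:
\[
\E e^{2(1-\tau(m))}\le1+\frac{e^2-1}{2}\,\varepsilon\,\E d\le1+\frac{18\,\E d}{p^2}.
\]
Finally, $b=21d/p^2$ lies in $[0,1]$, so $e^{-2b}\le1-(1-e^{-2})b\le1-18d/p^2$. The lemma follows from $e^{1-\tau(m)-b}\le\frac12\big(e^{2(1-\tau(m))}+e^{-2b}\big)$.
\end{proof}

\subsection{A Potential Across Levels}

For $\kappa\in[0,n]$ and real $z$, define
\begin{align*}
\Psi_\bs(\kappa)&=\sum_{j=1}^{|\bs|-1}\min(1,\kappa/\rho_j)=\sum_{i=1}^p\bs^\downarrow(i)\min(1,\kappa/i)-\min(1,\kappa/p),\\
\omega(\kappa)&=\kappa+\kappa\ln(n/\kappa)-\sum_{i=1}^n\min(1,\kappa/i),\\
\Phi_\bs(z)&=\max_{0\le\kappa\le p}\big(\Psi_\bs(\kappa)+\omega(\kappa)-\kappa z\big),
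\end{align*}
with $\omega(0)=0$ and $\Phi_\bs(\infty)=0$. The function $\omega$ is the difference between $\int_0^n\min(1,\kappa/x)\,dx$ and its right Riemann sum, so $0\le\omega\le1$. For non-integer $\kappa>1$ we have $\omega'(\kappa)=\ln(n/\kappa)-\sum_{\kappa<i\le n}1/i\le1$.

\begin{proposition}[Properties of the Potential]\label{prop:pot}
The function $\Phi_\bs$ is nonnegative and nonincreasing, and the following hold.
\begin{enumerate}
\item[(a)] $\Phi_\bs(z)\le T_z(H\bs^\uparrow)+1$ for $z\ge0$.
\item[(b)] For each real $z$ there is $\kappa^*>0$ with $\Phi_\bs(z+x)\le\Phi_\bs(z)+\kappa^*(e^{-x}-1)$ for all $x\in\R\cup\{\infty\}$.
\item[(c)] Let $0\ne\bs'\le\bs$ be an integer vector with $|\bs'|=|\bs|-m$ and support size $p'$. Then
\[
\Phi_{\bs'}(z)\le\Phi_\bs(z+\tau(m))\ \text{ for }z\ge1,\qquad |\bs'|\le1+p'z+\Phi_\bs(z+\tau(m))\ \text{ for }z\ge0.
\]
\end{enumerate}
\end{proposition}

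\begin{proof}
The first assertion is clear, and (a) follows from \eqref{eq:H}.

(b) Write $J(\kappa)=\Psi_\bs(\kappa)+\omega(\kappa)-\kappa z=C(\kappa)-\kappa\ln\kappa$. On $[0,p]$, the function $C$ is a linear function plus $\sum_{i<p}(\bs^\downarrow(i)-1)\min(1,\kappa/i)$, so it is concave. Since $J'(0+)=\infty$, a maximizer $\kappa^*$ of $J$ on $[0,p]$ is positive. Its optimality gives $C(\kappa)\le C(\kappa^*)+(1+\ln\kappa^*)(\kappa-\kappa^*)$ on $[0,p]$. Therefore
\[
J(\kappa)-\kappa x\le J(\kappa^*)-\kappa^*+\big(\kappa-\kappa\ln(\kappa/\kappa^*)-\kappa x\big)\le\Phi_\bs(z)-\kappa^*+\kappa^*e^{-x}.
\]
Maximize over $\kappa$. The case $x=\infty$ follows by taking a limit, as $\Phi_\bs\ge0$.

(c) Let $\rho'_j$ be defined from $\bs'$. Since $\bs'\le\bs$, we have $\rho'_j\ge\rho_{m+j}$, and in particular $p'\ge\rho_m\ge1$. Hence
\[
\Psi_{\bs'}(\kappa)\le\bar\Psi(\kappa):=\sum_{j=m+1}^{|\bs|-1}\min(1,\kappa/\rho_j).
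\]
For $\kappa\le\rho_m$ we have $\bar\Psi(\kappa)=\Psi_\bs(\kappa)-\kappa\tau(m)$. For $\kappa\ge\rho_m$ we have $\bar\Psi(\kappa)=|\bs'|-1$, and on this range $\omega(\kappa)-\kappa z$ is nonincreasing if $z\ge1$. So $\bar\Psi(\kappa)+\omega(\kappa)-\kappa z$ attains its maximum in $[0,\rho_m]$, which gives the first inequality. The second follows by choosing $\kappa=\rho_m$ in the definition of $\Phi_\bs(z+\tau(m))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
The cases $c=0$ and $\bell=0$ are trivial. By Proposition~\ref{prop:pot}(a) and monotonicity, it suffices to prove the following by induction on $c\ge1$. For every $E$ and every nonzero $\bs\in\Delta(E)$ with support size $p$,
\begin{equation}\label{eq:ind}
\E\,T_c(\rwf(E))\le22+\Phi_\bs(c+21/p).
\end{equation}
Scan the first level, and suppose that it fills $m'$ slots. Let $\bs'$ be the vector from Proposition~\ref{prop:scan}(b), with support size $p'$. The later levels use fresh random orders. We claim that, given the first level, the expected excess over $c$ is at most
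\[
22+\Phi_\bs(c+21/p+x),\qquad\text{where }x=\tau(m')-1+\frac{21}{p'}-\frac{21}{p}.
\]
If $\bs'=0$, then $x=\infty$ and the excess is zero. Otherwise, apply Proposition~\ref{prop:pot}(c) with $z=c-1+21/p'$. If $c=1$, the excess is $|\bs'|$ and we use the second inequality. If $c\ge2$, we use the induction hypothesis for the residual sequence and the first inequality.

Let $m$ and $d$ be the counts obtained by scanning only the support of $\bs$, in the same relative order. Proposition~\ref{prop:scan} gives $m'\ge m$ and $p'\le p-d$. Thus $x\ge\tau(m)-1+21d/p^2$, and Lemma~\ref{lem:level} gives $\E e^{-x}\le1$. Taking expectations in Proposition~\ref{prop:pot}(b) proves \eqref{eq:ind}.
\end{proof}

\section{Arbitrary Policies and Nested Sequences}\label{sec:lower}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $\bell$ have $p$ positive entries, and let $S_p$ be any set of $p$ agents. For $j=p,\dots,1$, present the request $(S_j,\bell^\downarrow(j))$, and form $S_{j-1}$ by removing from $S_j$ an agent of least expected load. This adversary is oblivious, since it uses only expectations. Giving each request to the agent removed after it realizes a permutation of $\bell$.

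A removal does not lower the average expected load of the remaining agents. So after the request on $S_j$, the average on $S_j$ is at least $\sum_{i\ge j}\bell^\downarrow(i)/i$. All later requests also go to $S_j$, so its final expected load is at least $\sum_i\bell^\downarrow(i)\min(1,j/i)$. For $\gamma\ge0$, the maximum in \eqref{eq:H} is attained at an integer $\kappa\le p$. Hence $T_\gamma(\E[\calA(E')])\ge T_\gamma(H\bell^\uparrow)$.
\end{proof}

Applying Lemmas~\ref{lem:upper} and~\ref{lem:lower} with $\bell=\opt(E)$ completes the proof of Theorem~\ref{thm:main}.

\section{Adversarial Sequences for Ranking}\label{sec:kvv}

\subsection{Proof Overview and Definitions}

Fix a perfect matching of $G$. For an offline node $v$, let $u_v$ be its partner and $N(v)$ its neighborhood. We run the scan in continuous time. Each $v$ is scanned at an independent uniform time $y_v\in[0,1]$, and takes its earliest free online neighbor, if it has one. Let $M(y)$ be the set of online nodes taken by time $y$, and let $M^{-v}(y)$ be the same set in the scan that omits $v$. By Proposition~\ref{prop:scan}(a), applied to the nodes scanned so far, the two sets differ in size by at most one. Also $M^{-v}(y)\subseteq M(y)$, because this inclusion is preserved whenever a node is scanned. We call the extra node, when it exists, the \emph{marker} of $v$.

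\begin{proposition}[Surplus Identity]\label{prop:identity}
Let $\xi(y)=\sum_v\Pr[u_v\in M(y),\ N(v)\not\subseteq M^{-v}(y)]$. Then
\[
\rk(G)=\Big(1-\frac1e\Big)n+\int_0^1e^{y-1}\xi(y)\,dy.
\]
\end{proposition}

\begin{proof}
Let $\mu(y)=\E|M(y)|=\sum_v\Pr[u_v\in M(y)]$. Conditioning on $y_v$ for each $v$ gives $\mu'(y)=n-\sum_v\Pr[N(v)\subseteq M^{-v}(y)]$. The event $N(v)\subseteq M^{-v}(y)$ implies $u_v\in M(y)$. Hence $\mu'=n-\mu+\xi$, with $\mu(0)=0$. Solving this equation gives the formula.
\end{proof}

Since $\xi\ge0$, this recovers the known lower bound in Theorem~\ref{thm:kvv}. For the upper bound we must make $\xi$ small. In our graphs the online nodes form $L$ interleaved chains, which the scan fills in parallel. An offline node is served by a distant chain for most of the scan, and it moves to the chain of its partner only shortly before that partner is taken. Its marker therefore starts on the wrong chain, and we show that the marker changes chains too slowly to reach the partner.

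\subsection{The Construction}

Set $B=64000$; we make no attempt to optimize constants. Choose an integer $D\ge1$, and let $L=2^{B+1}D$. Let $K\ge BL(L+1)$ be a multiple of $B$, and put
\[
\lambda=L/K,\qquad t_i=\max(i,0)/K.
\]
We use indices $1,\dots,K+L$. An index $j\le K$ belongs to \emph{era} $b(j)=\lceil Bj/K\rceil$, and we set $D_j=2^{b(j)}D\le L/2$. The indices $j>K$ are \emph{reservoirs}, and have $D_j=0$. The \emph{route} of $j$ consists of the positive entries of the decreasing list
\[
j,\quad j-L,\ j-L-1,\ \dots,\ j-L-D_j,\quad j-2L-D_j,\ j-3L-D_j,\ \dots
\]
For $i$ on the route of $j$, let $\pred(j,i)$ be the next entry of this list, which is $i-1$ or $i-L$. Read in increasing order, a route makes \emph{short} steps of $1$ and \emph{long} steps of $L$. The chains mentioned above are the residue classes modulo $L$.

Reservoirs have weight $w_j=1$. For $i=K,K-1,\dots,1$, define
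\begin{equation}\label{eq:w}
F_i(y)=\sum_{\substack{j>i\\ i\text{ on the route of }j}}w_j\,\one\{y\ge t_{\pred(j,i)}\},\qquad w_i=\int_{t_{i-L}}^{t_i}e^{y-t_{i-L}}F_i(y)\,dy.
\end{equation}
Each $i\le K$ lies on the route of exactly one reservoir, which takes only long steps. So $F_i\ge1$ from time $t_{i-L}$ on, and $w_i>0$. Let $W=\sum_jw_j$.

\begin{proposition}[Weights]\label{prop:weights}
We have $w_i\le1000\lambda$ for $i\le K$, and hence $W\le1001L$.
\end{proposition}

\begin{proof}
Let $h(i)=\lfloor(K-i)/L\rfloor$ and $a_h=2\lambda(1+6\lambda)^h$. We show $w_i\le a_{h(i)}$ by downward induction on $i$. By \eqref{eq:w}, $w_i\le2\sum_jw_j(t_i-t_{\pred(j,i)})$. The reservoir contributes at most $\lambda$ to this sum.

An index $j\le K$ that enters $i$ by a long step has $j-D_j=i+kL$ for some $k\ge1$, so $h(j)\le h(i)-k$. For each $k$ there are at most two such $j$, since they lie within distance $L$ of each other and there is at most one in each era. Each contributes at most $\lambda w_j$. At most $L$ indices enter $i$ by a short step. Each of them has $h(j)\le h(i)-1$ and contributes at most $w_j/K$. Therefore
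\[
w_i\le2\lambda\Big(1+3\sum_{h<h(i)}a_h\Big)=a_{h(i)}\le2e^6\lambda.\qedhere
\]
\end{proof}

\begin{definition}[The Graph $G_n$]
Choose integers $n_j=nw_j/W+O(1)$ with sum $n$. The online nodes form \emph{blocks} $U_1,\dots,U_{K+L}$, which arrive in this order. The offline nodes form \emph{classes} $V_1,\dots,V_{K+L}$, with $|U_j|=|V_j|=n_j$. The $a$th node of $V_j$ is adjacent to the first $a$ nodes of $U_j$, and to all of $U_i$ for each $i<j$ on the route of $j$. Its partner is the $a$th node of $U_j$.
\end{definition}

We fix $D$ and $K$ and let $n\to\infty$. Every neighborhood meets every block in a prefix, so the nodes of a block are taken in order. A block is \emph{full} when all of its nodes are taken. The weights were chosen so that $U_i$ becomes full at about time $t_i$.

\begin{lemma}[Timetable]\label{lem:time}
There is an event $\calR$ of probability $1-O(n^{-2})$ on which the following hold, both in the complete scan and in every scan that omits one node.
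\begin{enumerate}
\item[(R1)] At each time $y\in[0,1]$, the block $U_i$ is full if $y\ge t_i+\frac1{3K}$, and is not full if $y\le t_i-\frac1{3K}$.
\item[(R2)] At each time $y\le1-\lambda$, the number of unscanned nodes of $V_j$ is between $\frac34$ and $\frac54$ times $(1-y)nw_j/W$.
\end{enumerate}
\end{lemma}

The proof is a law of large numbers, given in Appendix~\ref{app}. Under (R1) the blocks become full in index order. A node that takes part of $U_i$ must have found the preceding block on its route full, and that block has index at least $i-L$. Hence, as long as (R1) holds,
\begin{equation}\label{eq:order}
\text{if a node of $U_i$ is taken, then $U_{i'}$ is full for every $1\le i'\le i-L$.}
\end{equation}

\subsection{Tracking the Marker}

\begin{lemma}[Markers Rarely Reach Partners]\label{lem:marker}
For every offline node $v$ of $G_n$,
\[
\int_0^{1-\lambda}\Pr[\calR\text{ holds and the marker of $v$ is $u_v$ at time }y]\,dy\le\frac{4W}{3n}\big(e^{-D/2}+2\lambda\big).
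\]
\end{lemma}

\begin{proof}
Let $v\in V_j$. Let $\zeta$ be the first time at which (R1) or (R2) fails in the complete scan or in the scan without $v$, capped at $1-\lambda$. This is a stopping time, and $\zeta=1-\lambda$ on $\calR$. So it suffices to bound the expected time that the marker spends at $u_v$ before $\zeta$. Before $\zeta$ the block $U_{K+1-L}$ is not full, so by \eqref{eq:order} no node of a reservoir block is taken. We may therefore assume $j\le K$.

Condition on $y_v$. Given the history up to time $y$, each other unscanned node is scanned at rate $1/(1-y)$. The marker is created at time $y_v$, as the node that $v$ takes. It \emph{moves} exactly when some node takes it in the scan without $v$. The new marker is what that node takes instead in the complete scan, and if it takes nothing, the marker disappears for good. In particular, the marker only moves forward.

\medskip\noindent\emph{Holding time.}
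Suppose that the marker is in $U_i$ before $\zeta$. It is the first free node of $U_i$ in the scan without $v$, and the two scans agree outside $U_i$. By \eqref{eq:order}, every unscanned node of the reservoir class whose route contains $i$ would move it. By (R2), the marker thus moves at rate at least $3n/(4W)$. It remains to show that it reaches $u_v$ before $\zeta$ with probability at most $e^{-D/2}+2\lambda$.

\medskip\noindent\emph{Steps between blocks.}
The marker can pass from $U_i$ to another block only from the last node of $U_i$. While it is there, $U_i$ is not full in the scan without $v$, so by (R1) no later block is full. The marker therefore follows one step of the route of the node that moves it, to $U_{i+1}$ or $U_{i+L}$, or else it disappears.

A short step requires a node from a class $j'\le K$ with $i+L<j'\le i+L+D_{j'}$. Such a class has era at most $b(i)+1$, so there are at most $2^{b(i)+1}D$ of them. Compare their scanning rate with that of the reservoir class, using (R2) and Proposition~\ref{prop:weights}. Given the history, and given that a move from the last node of $U_i$ occurs at some instant before $\zeta$, this move is a short step with probability at most
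\[
\tfrac53\cdot2^{b(i)+1}D\cdot1000\lambda\le\pi_i:=4000\cdot2^{b(i)}D\lambda.
\]
Start with $Z=1$, and at each such move multiply $Z$ by $2^{\one\{\text{short step}\}}/(1+\pi_i)$. Then $Z$ is a nonnegative supermartingale.

\medskip\noindent\emph{Reaching the partner.}
We may assume $y_v<\zeta$. If $y_v\ge t_j+\frac1{3K}$, then $U_j$ is already full without $v$, and the marker is never $u_v$. Suppose next that $y_v\le t_{j-L-D_j}-\frac1{3K}$. Then $U_{j-L-D_j}$ is not full, so the marker starts in a block whose index is congruent to $j-D_j$ modulo $L$. As $0<D_j<L$, it needs at least $D_j$ short steps to reach $U_j$.

Suppose that it reaches $U_j$ before $\zeta$. Up to and including its $D_j$th short step, it leaves only blocks of eras at most $b(j)$. In each era it leaves at most $K/(BL)+1+D_j\le2/(B\lambda)$ blocks. The sum of $\pi_i$ over all these blocks is at most
\[
\sum_{b\le b(j)}\frac{2}{B\lambda}\cdot4000\cdot2^bD\lambda\le\frac{16000}{B}D_j=\frac{D_j}4.
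\]
At that step $Z\ge2^{D_j}e^{-D_j/4}\ge e^{D/2}$, because $D_j\ge2D$. By the maximal inequality for nonnegative supermartingales, this has probability at most $e^{-D/2}$. The remaining values of $y_v$ lie in an interval of length at most $(L+D_j+1)/K\le2\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kvv}]
Proposition~\ref{prop:identity} gives the lower bound, so we bound $\xi$ for $G_n$. On $\calR$, the event $u_v\in M^{-v}(y)$ implies $N(v)\subseteq M^{-v}(y)$, by \eqref{eq:order} and because blocks are taken in order. Hence
\[
\xi(y)\le O(1/n)+\sum_v\Pr[\calR\text{ holds and the marker of $v$ is $u_v$ at time }y].
\]
Lemma~\ref{lem:marker} bounds the integral of this sum over $[0,1-\lambda]$. Now let $y>1-\lambda$, and suppose that $\calR$ holds. If the marker of $v$ is $u_v$, then $u_v$ is the last taken node of its block in the complete scan. That block is not full in the scan without $v$, so by (R1) its index is at least $K-L$. There are $2L+1$ such blocks, and thus at most $2L+1$ such nodes $v$. Altogether, using $W\le1001L$,
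\[
\limsup_{n\to\infty}\Big(\rk(G_n)-\Big(1-\frac1e\Big)n\Big)\le1400L\big(e^{-D/2}+2\lambda\big)+(2L+1)\lambda.
\]
Letting $K\to\infty$ sends $\lambda$ to $0$ and leaves $1400\cdot2^{B+1}De^{-D/2}$, which tends to $0$ as $D\to\infty$.
\end{proof}

\appendix
\section{Deferred Proofs}\label{app}

\subsection{Properties of the Scan}

\begin{proof}[Proof of Proposition~\ref{prop:scan}]
An integer request defines a matroid on the slots, in which a set is independent if its vector of counts is independent \citep[Chapter~44]{schrijver}. In the scan, each request receives a list of slots. It rejects exactly those spanned by the earlier slots of its list, and passes them to the next request. An agent is blocked exactly when a new slot of that agent lies in the span of every request's list.

(a) Insert one slot into the list received by a request. Spans can only grow, so every slot rejected before is still rejected. The rank grows by $0$ or $1$, so the list passed on gains at most one slot. By induction on the requests, all spans grow, and the final list of empty slots gains $0$ or $1$ entries. Both claims follow.

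(b) Write $\bs=\sum_t\bz_t$, where $\bz_t$ is an allocation for request $t$. Represent $\bx_t$ and $\bz_t$ by disjoint sets of slots. By matroid augmentation, $\bx_t+\bz_t'$ is an allocation for some integer vector $0\le\bz_t'\le\bz_t$. Take $\bs'=\sum_t\bz'_t$. If $\bz'_t(i)>0$, then request $t$ can take another slot of $i$, so $i$ is not blocked.
\end{proof}

\subsection{The Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:regret}]
On $\Gamma$ we can write $\varphi(x)=\varphi(0)+\beta x-\sum_{c\ge1}\beta_c(x-c\delta)^+$, with $\beta_c\ge0$ and $\sum_c\beta_c\le\Lambda$. On load vectors of total $q$, the objective $f$ is thus a constant minus $\sum_c\beta_cT_{c\delta}$. Given $E$, take $E'$ from Theorem~\ref{thm:main}. Each $T_\gamma$ is convex, so Jensen's inequality gives $\E f(\rwf(E))\ge\E f(\calA(E'))-23\Lambda\delta$. Also $f(\opt(E))\le f(\opt(E'))$, and these are the two hindsight optima. Combine these inequalities and take the supremum over $E$.
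\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:notnested}]
Let $E$ be a minimizing graph in Theorem~\ref{thm:kvv}. Then $\opt(E)$ is the all-ones vector, and hence so is $\opt(E')$. Splitting the requests of $E'$ into unit requests does not change the number of slots filled at the first level. Each agent is then adjacent to a prefix of the requests, and by Hall's condition the $j$th shortest prefix has length at least $j$.

In the scan, the taken requests form a prefix. Its length $m$ increases by one exactly when the scanned agent's prefix is longer than $m$. This update is monotone in both lengths, so \ranking{} matches at least as many nodes in expectation as on the complete upper-triangular graph. The claim follows from Fact~\ref{fact:feige} and Theorem~\ref{thm:kvv}, since $1-2/e>1/4$.
\end{proof}

\subsection{The Timetable}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Let $\calR$ be the event that, for every set $I$ of consecutive nodes of a class and every interval $J\subseteq[0,1]$,
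\[
\big|\#\{v\in I:y_v\in J\}-|I|\,|J|\big|\le n^{2/3}.
\]
Hoeffding's inequality, with a union bound over $I$ and over intervals with endpoints in $\frac1n\Z$, gives $\Pr[\calR]=1-O(n^{-2})$. Omitting a node changes each count by at most one. Property (R2) follows for large $n$. The rest of the argument is deterministic, and its $o(1)$ terms are uniform over $\calR$ and over the omitted node.

We show by induction on $i$ that $U_i$ becomes full at time $t_i+o(1)$ if $i\le K$, and never becomes full if $i>K$. If $U_K$ is not full by time $1$, we count it as becoming full at time $1$. This statement implies (R1).

Let $X(y)$ be the number of free nodes of $U_i$, and consider the period in which $X>0$. A scanned node from a class $j>i$ whose route contains $i$ takes a node of $U_i$ exactly when all earlier blocks on its route are full. By induction, this holds from time $t_{\pred(j,i)}+o(1)$ on. A scanned node of $V_i$ takes a node of $U_i$ exactly when all earlier blocks on its route are full, which holds from time $t_{i-L}+o(1)$ on, and it is among the last $X$ nodes of $V_i$. No other node is adjacent to $U_i$.

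Cut $[0,1]$ into $\lceil n^{1/6}\rceil$ equal intervals. On each interval, bound $X$ by its values at the two endpoints and apply the defining inequality of $\calR$. Since $X$ is monotone and at most $n$, this introduces a total error of $O(n^{5/6})$. Thus $z=WX/n$ satisfies, until it vanishes,
\[
z(y)=w_i-\int_0^y\big(F_i(x)+z(x)\one\{x\ge t_{i-L}\}\big)\,dx+o(1),
\]
where $F_i=0$ for $i>K$. By Gronwall's inequality, $z$ stays within $o(1)$ of the solution of the equation without the error term. That solution equals $w_i$ until time $t_{i-L}$, and afterwards equals
\[
e^{t_{i-L}-y}\Big(w_i-\int_{t_{i-L}}^ye^{x-t_{i-L}}F_i(x)\,dx\Big).
\]
For $i>K$ it stays at least $1/e$ on $[0,1]$. For $i\le K$, definition \eqref{eq:w} and the bound $F_i\ge1$ show that it is positive before $t_i$ and crosses zero at $t_i$ with slope at most $-1$. This completes the induction.
\end{proof}

\end{document}
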